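\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\eg}{e^{-\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Long monotone runs of generalized Euler constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g_r$ be the Euler constant of the integers sieved by the first $r$ primes.
Diamond and Ford showed that $\{\g_r\}$ is not monotone, and that the Riemann
hypothesis holds exactly when $\g_r>\eg$ for all $r$. We prove unconditionally that,
for every large $N$, the sequence increases through $N^{1-o(1)}$ consecutive indices
below $N$, and also decreases through that many. If the Riemann hypothesis is false,
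it stays equally long on each side of $\eg$. We also show that the Riemann hypothesis
is equivalent to the inequality $\g_{2r}<\g_r$ $(r\ge1)$.
\end{abstract}

\maketitle

\section{Introduction}

Euler's constant $\g$ is the constant term in the asymptotic formula for the harmonic
sum. If the multiples of a few primes are removed from the sum, a new constant takes
its place. For example,
\[
\sum_{\substack{n\le x\\ (n,6)=1}}\frac1n=\frac13\log x+
\frac13\Big(\g+\log2+\frac{\log 3}{2}\Big)+o(1).
\]
In general, let $p_r$ be the $r$-th prime, and let $\g_r$ be the constant term that
results from removing the multiples of $p_1,\dots,p_r$. Diamond and Ford
\cite[Proposition 1]{DF} showed that
\begin{equation}\label{formula}
\g_r=\prod_{p\le p_r}\Big(1-\frac1p\Big)\Big\{\g+\sum_{p\le p_r}\frac{\log p}{p-1}\Big\},
\end{equation}
so that $\g_r\to\eg$ by Mertens' formulas.

Their computations show that $\g_{r+1}<\g_r$ whenever $2\le p_r<10^9$. Nevertheless,
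they proved that $\g_{r+1}-\g_r$ changes sign infinitely often. They also proved that
$\g_r>\eg$ for all $r$ if the Riemann Hypothesis (RH) is true, and that $\g_r<\eg$
infinitely often if it is false. They asked whether $\g_r>\eg$ infinitely often in the
second case too, and showed that this is so if $\Theta<1$. Here $\Theta$ is the
supremum of the real parts of the zeros of $\zeta(s)$. A recent preprint \cite{OAI}
asserts that $\Theta\le7/8$, which would answer their question. We shall not use it.

By a \emph{run} we mean a set of consecutive integers. A run is \emph{rising} if
$\g_{r+1}>\g_r$ for each of its members $r$, and \emph{falling} if $\g_{r+1}<\g_r$ for
each of them. Two questions arise. (1) How long can a rising run be? (2) If RH is
false, for how long does $\g_r$ stay on a given side of $\eg$? The oscillation theorem
of \cite{DF} and a trivial estimate give rising runs of length $N^{1/2-o(1)}$ near
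infinitely many $N$. \emph{We show that the answer to both questions, for indices up to
$N$, is $N^{1-o(1)}$, and that this holds for every large $N$.}

\begin{theorem}\label{main}
There is a constant $C>1$ with the following property. For every $\eps>0$ and every
$N\ge N_0(\eps)$, the interval $[N,CN]$ contains a rising run and a falling run, each of
length at least $N^{1-\eps}$.
\end{theorem}

The exponent $1$ is plainly best possible. Theorem \ref{main} follows from Theorems
\ref{onRH} and \ref{RHfalse} below, which treat the two cases for RH. We give no
numerical value for $C$.

\begin{theorem}\label{onRH}
Assume RH. There are constants $C>1$ and $c>0$ such that the following hold.

{\rm(a)} For all large $N$, the interval $[N,CN]$ contains a rising run and a falling
run of length at least $cN/\log^4N$.

{\rm(b)} For infinitely many $N$, it contains such runs of length at least $cN/\log^3N$.

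{\rm(c)} For all large $N$, it contains at least $cN$ integers $r_1<r_2<\cdots$ with
$\g_{r_1}<\g_{r_2}<\cdots$ and $\g_{r_i-1}<\g_{r_i}$ for each $i$. The same is true with
the inequalities between the $\g$'s reversed.
\end{theorem}

This will be proved in Section \ref{sec:RH}. In the other direction, RH forces the
sequence to decrease when it is viewed on a coarser scale. Since $\g_r\to\eg$, the next
result strengthens the inequality $\g_r>\eg$ of \cite{DF}.

\begin{theorem}\label{coarse}
Assume RH. Then $\g_s<\g_r$ whenever $r\ge1$ and $p_s\ge\frac54p_r$.
\end{theorem}

If RH is false, we can say exactly when the loss of $N^\eps$ is necessary.

\begin{theorem}\label{RHfalse}
Assume that RH is false. There is a constant $C>1$ such that, for every $\eps>0$ and
every $N\ge N_0(\eps)$, the interval $[N,CN]$ contains four runs of length at least
$N^{1-\eps}$: a rising run, a falling run, and, for each choice of sign, a run on which
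\begin{equation}\label{amplitude}
\pm(\g_r-\eg)>r^{\Theta-1-\eps}.
\end{equation}

{\rm(a)} If some zero has real part $\Theta$, the four runs may be taken of length
$\gg N$, with $\pm(\g_r-\eg)\gg p_r^{\Theta-1}/\log^2p_r$ in place of
\eqref{amplitude}.

{\rm(b)} If no zero has real part $\Theta$, then $C$ may be any number greater than $1$,
with $N_0$ depending on $C$. Hence every run in $[1,N]$ on which $\g_{r+1}-\g_r$ or
$\g_r-\eg$ keeps one sign has length $o(N)$.
\end{theorem}

In particular, $\g_r>\eg$ for infinitely many $r$, whatever the value of $\Theta$.
It also follows that the criterion of Diamond and Ford need only be checked on a thin
sequence, and that it tolerates many exceptions there.

\begin{cor}\label{criterion}
The following statements are equivalent.

{\rm(i)} RH is true.

{\rm(ii)} $\g_{2r}<\g_r$ for every $r\ge1$.

{\rm(iii)} For some integer $k\ge1$ and some $\delta>0$, there are arbitrarily large $M$
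such that $\g_{n^k}>\eg$ for all but at most $M^{1-\delta}$ of the integers $n\le M$.
\end{cor}

The monotonicity of $\{\g_r\}$ is closely related to the sign of $\pi(x)-\li(x)$. On RH,
Kaczorowski \cite{Ka} proved that each sign occurs on a set of positive lower density,
and Theorem \ref{onRH}(c) is a counterpart of his result. The intervals on which
$\pi(x)>\li(x)$ that we have found in the literature have length roughly $\sqrt x$; see
for instance \cite[\S6.4]{Re}. Our method gives much longer ones.

\begin{cor}\label{pili}
For every $\eps>0$ there are arbitrarily large $x$ such that $\pi(t)>\li(t)$ throughout
$x\le t\le x+x^{1-\eps}$. On RH, one may replace $x^{1-\eps}$ by $cx/\log^3x$ for some
$c>0$.
\end{cor}

Several ideas in the proofs are borrowed. Almost periodicity is used to repeat a large
value, as in \cite{Ka}. Quadratic variation was applied to prime counting error terms by
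A.~and M.~Lewko \cite{LL}. Infinite convolutions with prescribed zeros are a classical
tool for gap series and quasi-analytic classes \cite{Ma}. The device of passing to an
extremum in order to remove a quadratic term goes back to Nicolas \cite{Ni}.

\section{An integral formula for $\g_r$}

Put
\[
A(x):=\g+\sum_{p\le x}\frac{\log p}{p-1},\qquad B(x):=A(x)-\log x,\qquad
F(x):=\log\big(e^\g\g_{\pi(x)}\big).
\]
The function $B$ is bounded and right-continuous. By \eqref{formula},
\begin{equation}\label{step}
\frac{\g_r}{\g_{r-1}}=1-\frac{B(p_r^-)}{p_rA(p_{r-1})}\qquad(r\ge2).
\end{equation}
Thus the sequence rises where $B$ is negative and falls where $B$ is positive. The size
of $\g_r$ is governed by
\[
J(x):=\int_x^\infty\frac{B(t)}{t\log^2t}\,dt,
\]
through the following variant of identities in \cite{DF} and \cite{Ni}.

\begin{lemma}\label{identity}
Let $q(y):=y-\log(1+y)\ge0$. For $x\ge1000$ we have
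\[
F(x)=J(x)-q\Big(\frac{B(x)}{\log x}\Big)-Q(x),\qquad 0\le Q(x)\le\frac{0.51}{x}.
\]
\end{lemma}

\begin{proof}
By \eqref{formula}, $F(x)=\Phi(x)-q(B(x)/\log x)$, where
\[
\Phi(x):=\g+\log\log x+\frac{B(x)}{\log x}+\sum_{p\le x}\log\Big(1-\frac1p\Big).
\]
Mertens' formula gives $\Phi(x)\to0$. Between primes $\Phi'(x)=-B(x)/(x\log^2x)$, and at
a prime $p$ the function $\Phi$ jumps by $q(1/(p-1))$. Hence $\Phi=J-Q$, with
\[
Q(x)=\sum_{p>x}q\Big(\frac1{p-1}\Big)\le\sum_{n>x-1}\frac1{2n^2}\le\frac1{2(x-2)}.
\qedhere
\]
\end{proof}

Following \cite{DF}, we write $B=R+\Delta$, where
\[
R(x):=\sum_{n\le x}\frac{\Lambda(n)}n-\log x+\g,\qquad
\Delta(x):=\sum_{\substack{p\le x\\ p^j>x}}\frac{\log p}{p^j}.
\]
It is shown in \cite[\S3]{DF} that $\Delta(x)\sim x^{-1/2}$. Partial summation and the
relation $R(x)\to0$ give
\begin{equation}\label{Rpsi}
R(x)=\frac{\psi(x)-x}{x}-\int_x^\infty\frac{\psi(t)-t}{t^2}\,dt.
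\end{equation}

Let $\rho=\beta+i\tau$ denote a nontrivial zero of $\zeta(s)$. Zeros are counted with
multiplicity unless we say otherwise. There are $O(\log T)$ of them with
$T\le\tau\le T+1$, and for $x,T\ge2$,
\[
\psi(x)=x-\sum_{|\tau|\le T}\frac{x^\rho}\rho+O\Big(\frac{x\log^2(xT)}T+\log x\Big)
\]
(\cite{Dav}, Ch.~15 and 17). Termwise integration shows that the integral in
\eqref{Rpsi} equals $\sum_\rho x^{\rho-1}/(\rho(\rho-1))+O(x^{-1}\log x)$. Therefore
\begin{equation}\label{explicit}
B(x)=-\sum_{|\tau|\le T}\frac{x^{\rho-1}}{\rho-1}
+O\Big(\frac{\log^2(xT)}T+\frac1{\sqrt x}\Big).
\end{equation}

We shall work with the variable $u=\log x$. The next lemma turns intervals into runs.

\begin{lemma}\label{runs}
Fix $L>0$ and $C>e^L$. Let $N$ be a large integer and put $U=\log p_N$. Let
$I\subset[U,U+L]$ be an open interval of length $\ell$, where $e^{-U/5}\le\ell\le1$. Then
the integers $r$ with $\log p_r\in I$ form a run in $[N+1,CN]$ of length $\asymp\ell N$.
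If $B(e^u)$ is negative and bounded away from $0$ on $I$, the corresponding integers
$r-1$ form a rising run. If it is positive and bounded away from $0$, they form a
falling run.
\end{lemma}

\begin{proof}
We have $N\sim e^U/U$ and $\pi(e^Lp_N)\sim e^LN$. By Ingham's theorem \cite{In},
$\pi(x+h)-\pi(x)\sim h/\log x$ uniformly for $x^{3/4}\le h\le2x$. This gives the first
assertion, and the others follow from \eqref{step}.
\end{proof}

\section{The $\g_r$'s have long monotone runs on RH}\label{sec:RH}

Assume RH throughout this section. Define the real functions
\[
E(u):=e^{u/2}B(e^u),\qquad S_m(u):=-\sum_{|\tau|\le2^m}\frac{e^{i\tau u}}{\rho-1},
\qquad P_k:=S_{k+1}-S_k.
\]
Since $|\tau|>14$, we have $S_m=\sum_{3\le k<m}P_k$. By \eqref{explicit}, there is a
constant $D$ such that
\begin{equation}\label{ES}
|E(u)-S_m(u)|\le D\qquad(u\ge1,\ 2^m\ge e^u).
\end{equation}
We first show that $\pm S_m$ is large on a set of substantial measure. We then show that
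this set cannot be broken into many pieces.

\begin{lemma}\label{mean}
Let $\Psi_k:=2^kP_k^2+2^{-k}(P_k')^2$. Uniformly for real $V$ and $k\ge3$,
\[
\int_V^{V+1}\Psi_k(u)\,du\ll k^2,\qquad
\int_V^{V+W}\Psi_k(u)\,du\ll Wk\quad(W\ge k).
\]
\end{lemma}

\begin{proof}
Majorize the indicator function of $[V,V+W]$ by a Fej\'er kernel whose Fourier transform
is supported in $[-1/W,1/W]$. For any finite sum this gives
\[
\int_V^{V+W}\Big|\sum_\rho c_\rho e^{i\tau u}\Big|^2du\ll
W\sum_{|\tau-\tau'|\le1/W}|c_\rho c_{\rho'}|.
\]
The coefficients of $P_k$ are $O(2^{-k})$, and those of $P_k'$ are $O(1)$. When $W=1$,
there are $O(2^kk^2)$ relevant pairs of zeros. By Montgomery's theorem
\cite[Corollary 1]{Mo}, on RH there are $O(T\log T)$ pairs with $0<\tau,\tau'\le T$ and
$|\tau-\tau'|\le1/\log T$. So there are $O(2^kk)$ relevant pairs when $W\ge k$.
\end{proof}

In particular,
\begin{equation}\label{tail}
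\Big(\int_V^{V+1}(S_m-S_{m_0})^2du\Big)^{1/2}\ll\sum_{k\ge m_0}k2^{-k/2}
\qquad(m\ge m_0\ge3).
\end{equation}
We write $y_+=\max(y,0)$.

\begin{lemma}\label{recur}
Fix $K>0$ and a sign. There are $\eta\in(0,1]$, $L$ and $m_0$ such that every interval
of length $L$ contains an open interval $I$ of length $\eta$ with
\begin{equation}\label{good}
\int_I(K\mp S_m(u))_+\,du\le\frac\eta2\qquad(m\ge m_0).
\end{equation}
\end{lemma}

\begin{proof}
Theorem 5 of \cite{DF}, which rests on Littlewood's oscillation theorem, states that
$B(x)=\Omega_\pm(x^{-1/2}\log\log\log x)$. By right-continuity, $\pm E\ge K+D$ on some
open interval $I_0\subset[1,\infty)$ of length $\eta\le1$. By \eqref{ES} and
\eqref{tail} we can fix $m_0$ so that $\pm S_{m_0}\ge K$ on $I_0$, and so that
$\int_I|S_m-S_{m_0}|\,du\le\eta/4$ for all $m\ge m_0$ and all intervals $I$ of length
$\eta$.

The trigonometric polynomial $S_{m_0}$ is almost periodic. Hence the set of $t$ with
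$\sup_u|S_{m_0}(u+t)-S_{m_0}(u)|\le1/4$ has bounded gaps. For such $t$ we have
$(K\mp S_m)_+\le\frac14+|S_m-S_{m_0}|$ on $I=I_0+t$, which gives \eqref{good}.
\end{proof}

For a function $f$ on an interval $I$, define the seminorm
\[
\Var(f;I):=\sup\Big(\sum_i|f(u_i)-f(u_{i-1})|^2\Big)^{1/2},
\]
where the supremum is over finite increasing sequences in $I$.

\begin{lemma}\label{variation}
For every bounded interval $I$ we have $\Var(P_k;I)^2\le2\int_I\Psi_k\,du$. Consequently
$\Var(S_m;I)\ll m^2$ if $I$ has length at most $1$.
\end{lemma}

\begin{proof}
For real $y,z$ we have $(y-z)^2\le2\big|y|y|-z|z|\big|$. Since the derivative of
$P_k|P_k|$ is $2|P_k|P_k'$, it follows that
\[
\Var(P_k;I)^2\le4\int_I|P_kP_k'|\,du\le2\int_I\Psi_k\,du.
\]
If $I$ has length at most $1$, then $\Var(P_k;I)\ll k$ by Lemma \ref{mean}. Now sum over
$k<m$.
\end{proof}

We can now prove Theorem \ref{onRH}. Fix any $K\ge D+3$, let $L\ge1$ be admissible in
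Lemma \ref{recur} for both signs, and fix $C>e^{L+1}$. Let $U$ be large and put
$m=\lceil3U\rceil$, so that \eqref{ES} holds for $1\le u\le2U$.

Suppose that $I\subset[U,2U]$ satisfies \eqref{good}, and put $f=\pm S_m$. The set
$\{u\in I:f(u)>K-1\}$ has measure at least $\eta/2$. Consider the components of
$\{u\in I:f(u)>K-2\}$ that meet this set. Between any two of them $f$ drops from above
$K-1$ to $K-2$, so there are at most $1+\Var(S_m;I)^2$ of them. Hence $I$ contains an
open interval $I'$ such that
\begin{equation}\label{component}
|I'|\ge\frac{\eta}{2+2\Var(S_m;I)^2},\qquad
\pm E(u)>K-D-2\ge1\quad(u\in I').
\end{equation}

For (a), take $U=\log p_N$ and $I\subset[U,U+L]$. Then $|I'|\gg U^{-4}$ by Lemma
\ref{variation}, and Lemma \ref{runs} supplies the runs.

For (b), take $\lfloor U/L\rfloor$ consecutive blocks $\mathcal B_i=[U_i,U_i+L]$ in
$[U,2U]$. Lemma \ref{variation} and the second bound of Lemma \ref{mean}, with $W=m$,
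give $\sum_i\Var(P_k;\mathcal B_i)^2\ll U^2$ for each $k<m$. By Minkowski's inequality,
\[
\Big(\sum_i\Var(S_m;\mathcal B_i)^2\Big)^{1/2}\ll mU\ll U^2.
\]
Thus some block has $\Var(S_m;\mathcal B_i)^2\ll U^3$. By \eqref{component}, this block
contains, for each sign, an interval $I'$ of length $\gg U^{-3}$. Apply Lemma \ref{runs}
with $N=\pi(e^{U_i})$, and with $L+1$ in place of $L$.

For (c), take $U=\log p_N$, and let $I=(\alpha,\alpha+\eta)\subset[U,U+L]$ satisfy
\eqref{good} with the lower sign. Put $x=e^\alpha$. The weight $e^{-u/2}u^{-2}$ varies
on $I$ by a factor less than $2$; let $\omega$ be its infimum there. We have
$E\le-3+(K+S_m)_+$ on $I$, so
\[
J(xe^\eta)-J(x)=-\int_IE(u)\frac{e^{-u/2}}{u^2}\,du\ge2\eta\omega.
\]
By \eqref{explicit}, $B(t)\ll t^{-1/2}\log^2t$. Hence Lemma \ref{identity} gives
$F(xe^\eta)-F(x)\ge\eta\omega$ for large $N$.

Consider the $r$ with $x<p_r\le xe^\eta$. Call $r$ a \emph{record} if $\g_r>\g_s$ for
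all $s$ with $\pi(x)\le s<r$. The difference $F(xe^\eta)-F(x)$ is at most the sum of
$\log(\g_r/\g_{r-1})$ over the records. By \eqref{step} and \eqref{ES},
\[
|\log(\g_r/\g_{r-1})|\ll\frac\omega N\big(1+|S_m(\log p_r)|\big).
\]
If there are $n$ records, Cauchy's inequality now gives
\begin{equation}\label{cauchy}
N^2\ll n\sum_{x<p\le xe^\eta}\big(1+S_m(\log p)^2\big).
\end{equation}
Divide $I$ into $\lceil U^4\rceil$ equal pieces. By Lemma \ref{runs}, each contains
$O(N/U^4)$ of the points $\log p$. On each piece, $S_m^2$ is at most twice its mean value
plus twice the square of the oscillation of $S_m$. The mean values sum to $O(U^4)$ by
\eqref{tail}, and the squared oscillations sum to $O(U^4)$ by Lemma \ref{variation}. So
the sum in \eqref{cauchy} is $O(N)$, and $n\gg N$. The records have the properties
required in (c). The upper sign gives the reversed inequalities in the same way.

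\section{Proof of Theorem \ref{coarse}}

Assume RH, and put $H(x):=\int_x^\infty R(t)/(t\log^2t)\,dt$ and
$\theta(x):=\sum_{p\le x}\log p$. We need the following explicit bounds. The first three
are in Lemmas 4.1, 4.3 and 4.4 of \cite{DF}, the first being taken from \cite{RS}. The
last is in Theorem 10 of \cite{Sch}.

\begin{lemma}\label{bounds}
Assume RH. Then $0.945x\le\theta(x)\le1.017x$ for $x\ge1000$. For $x\ge10^6$,
\[
|H(x)|\le\frac{0.0462}{\sqrt x\log^2x}\Big(1+\frac4{\log x}\Big),\qquad
\Delta(x)\le\frac{3.05}{\sqrt x},\qquad
|\psi(x)-x|\le\frac{\sqrt x\log^2x}{8\pi}.
\]
\end{lemma}

Let $x\ge x_0:=8\cdot10^8$ and $y\ge\frac54x$. Put $\lambda=\log x$, so that
$\lambda>20.5$, and put $\xi=x^{-1/2}\lambda^{-2}$. Lemma \ref{identity} gives
\begin{equation}\label{four}
F(x)-F(y)\ge\int_x^y\frac{\Delta(t)\,dt}{t\log^2t}-\big(|H(x)|+|H(y)|\big)
-q\Big(\frac{B(x)}\lambda\Big)-\frac{0.51}x.
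\end{equation}
We estimate the four terms in turn.

For $t\ge x_0$, partial summation gives
\begin{align*}
\Delta(t)\ge\sum_{\sqrt t<p\le t}\frac{\log p}{p^2}
&=\frac{\theta(t)}{t^2}-\frac{\theta(\sqrt t)}t+2\int_{\sqrt t}^t\frac{\theta(v)}{v^3}\,dv\\
&\ge\frac{0.873}{\sqrt t}-\frac{0.945}t\ge\frac{0.872}{\sqrt t}.
\end{align*}
Hence the integral in \eqref{four} is at least
\[
1.744\big(1-\sqrt{0.8}\big)\Big(\frac{\lambda}{\lambda+\log1.25}\Big)^2\xi>0.180\,\xi.
\]
Next,
\[
|H(x)|+|H(y)|\le0.0462\Big(1+\frac4{20.5}\Big)\big(1+\sqrt{0.8}\big)\xi<0.105\,\xi.
\]
By \eqref{Rpsi} and Lemma \ref{bounds},
\[
\sqrt x\,|B(x)|\le M(x):=\frac{3\lambda^2+8\lambda+16}{8\pi}+3.05.
\]
We have $M(x_0)<60.4$, and $M(x)^2/\sqrt x$ decreases for $x\ge x_0$. In particular
$|B(x)|/\lambda<0.001$. Since $q(z)\le0.501z^2$ for $|z|\le0.001$,
\[
q\Big(\frac{B(x)}\lambda\Big)\le\frac{0.501\cdot60.4^2}{\sqrt{x_0}}\,\xi<0.065\,\xi.
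\]
Finally, $0.51/x\le0.51\,x_0^{-1/2}(\log x_0)^2\,\xi<0.008\,\xi$. Altogether,
$F(x)-F(y)>0.002\,\xi$.

This proves the theorem when $p_r\ge x_0$. If $p_s<10^9$, the theorem follows from the
computation of \cite{DF} quoted in the introduction. In the remaining case we have
$p_r<x_0$ and $p_s\ge10^9=\frac54x_0$. The same computation then gives
$F(p_r)\ge F(x_0)$, and we have just shown that $F(x_0)>F(p_s)$.

\section{Runs of the $\g_r$'s if RH is false}\label{sec:false}

Suppose that $\Theta>1/2$; we allow $\Theta=1$. Fix $\sigma\in(1/2,\Theta)$, and let $Z$
be the multiset of zeros with $\beta>\sigma$. It is closed under conjugation and has no
real members. By Carlson's density theorem (\cite{Ti}, Ch.~IX), $Z$ has
$O(T^{4\sigma(1-\sigma)+\eps})$ members with $|\tau|\le T$. So we may fix $a\in(0,1)$
with
\begin{equation}\label{sparse}
\sum_{\rho\in Z}|\tau|^{a-1}<\infty.
\end{equation}
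For $u\ge1$ define
\[
b(u):=-\sum_{\rho\in Z}\frac{e^{(\rho-1)u}}{\rho-1},\qquad
g(u):=\sum_{\rho\in Z}\frac{e^{(\rho-1)u}}{(\rho-1)^2},\qquad
j(u):=\int_u^\infty\frac{b(v)}{v^2}\,dv.
\]
These functions are real, bounded and continuous, and $g'=-b$.

Take $T=e^{u/a}$ in \eqref{explicit}. The zeros outside $Z$ contribute
$O(u^2e^{(\sigma-1)u})$. By \eqref{sparse}, the terms of $b(u)$ with $|\tau|>T$
contribute $O(e^{-u})$. Hence
\begin{equation}\label{approx}
B(e^u)=b(u)+O\big(u^2e^{(\sigma-1)u}\big),\qquad
J(e^u)=j(u)+O\big(e^{(\sigma-1)u}\big).
\end{equation}
For $0\le h\le1$ we have $e^{(\rho-1)h}-1\ll|\tau h|^a$, and so \eqref{sparse} also gives
\begin{equation}\label{holder}
b(u+h)-b(u)\ll h^ae^{(\Theta-1)u}.
\end{equation}
This estimate makes large values of $b$ persist. It remains to locate them.

Let $Z^+$ be the set of distinct zeros in $Z$ with $\tau>0$, and put
\[
L:=\sum_{\rho\in Z^+}\frac\pi\tau<\infty.
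\]
Fix a number $\beta_0$ that is the real part of a member of $Z$. Implied constants may
depend on $\sigma$ and $\beta_0$.

\begin{lemma}\label{measures}
{\rm(i)} For each $s\ge0$ there is a probability measure $\mu_s$ on $[0,L]$ such that
$\int e^{(\rho-1-s)v}\,d\mu_s(v)=0$ for every $\rho\in Z$.

{\rm(ii)} For $V\ge1$ we have $\int_V^{V+L}|g(u)|\,du\gg e^{(\beta_0-1)V}$.
\end{lemma}

\begin{proof}
Let $X_\rho$ $(\rho\in Z^+)$ be independent random variables, where $X_\rho$ takes the
values $0$ and $\pi/\tau$ with probabilities in the ratio $1:e^{(1+s-\beta)\pi/\tau}$.
Then $\mathbb E\,e^{zX_\rho}$ vanishes at $z=\rho-1-s$ and at its conjugate. The
distribution $\mu_s$ of $\sum X_\rho$ therefore satisfies (i).

For (ii), take $s=0$. Let $\rho_0=\beta_0+i\tau_0$ be the lowest member of $Z^+$ with
real part $\beta_0$, and let $\nu$ be the distribution of $\sum_{\rho\ne\rho_0}X_\rho$.
It is supported in $[0,L-\pi/\tau_0]$. For $\rho\ne\rho_0$, the number
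$\mathbb E\,e^{(\rho_0-1)X_\rho}$ is a positive multiple of
\[
1+e^{(\beta_0-\beta)\pi/\tau}e^{i\pi\tau_0/\tau}.
\]
This could vanish only if $\beta=\beta_0$ and $\tau_0/\tau$ were an odd integer, which
the choice of $\rho_0$ excludes. Also $\mathbb E\,e^{(\rho_0-1)X_\rho}=1+O(1/\tau)$, so
the product of these numbers is not zero. Averaging against $\nu$ thus removes all terms
of $g$ except those from $\rho_0$ and $\overline{\rho}_0$, and leaves
\[
\int g(u+v)\,d\nu(v)=\Re\big(c_0e^{(\rho_0-1)u}\big)
\]
with a constant $c_0\ne0$. Take absolute values and integrate over
$V\le u\le V+\pi/\tau_0$.
\end{proof}

The function $j$ is not a sum of exponentials, so a further step is needed.

\begin{lemma}\label{jsign}
For every large $U$ and each sign, there is a point $u\in[U,U+3L]$ with
$\pm j(u)\gg e^{(\beta_0-1)U}/U^2$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
j(u)=\frac{g(u)}{u^2}-G(u),\qquad
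G(u):=2\int_u^\infty\frac{g(v)}{v^3}\,dv=\int_0^\infty s^2g_s(u)\,ds,
\]
where, for $s>0$,
\[
g_s(u):=\int_u^\infty g(v)e^{-sv}\,dv
=\sum_{\rho\in Z}\frac{e^{(\rho-1-s)u}}{(\rho-1)^2(1+s-\rho)}.
\]
Since $\int g_s(u+v)\,d\mu_s(v)=0$, the real continuous function $g_s$ has a zero in
every closed interval $I\subset[1,\infty)$ of length at least $L$. Hence
$|g_s(u)|\le\int_I|g(v)|e^{-sv}\,dv$ for $u\in I$. Integrating against $s^2\,ds$, we get
\begin{equation}\label{Glocal}
|G(u)|\le2\int_I\frac{|g(v)|}{v^3}\,dv\qquad(u\in I).
\end{equation}

Now put $w(u):=\mu_0([u-U-2L,\,u-U])$. This weight vanishes outside $[U,U+3L]$ and equals
$1$ on $I_1:=[U+L,U+2L]$. It is nondecreasing to the left of $I_1$ and nonincreasing to
the right. By Lemma \ref{measures},
\[
\int gw\,du=\int_0^{2L}\!\!\int g(U+t+v)\,d\mu_0(v)\,dt=0,\qquad
M:=\int|g|w\,du\gg e^{(\beta_0-1)U}.
\]
In particular, $\int(\pm g)_+w\,du=M/2$.

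Given $u\in[U,U+3L]$, apply \eqref{Glocal} to the smallest interval $I$ containing $u$
and $I_1$. Since $w\ge w(u)$ on $I$, we obtain $w(u)|G(u)|\le2M/U^3$. Therefore
\[
\int\big(\pm u^2j(u)\big)_+w(u)\,du\ge\frac M2-\frac{6L(U+3L)^2}{U^3}M\ge\frac M4
\]
for large $U$. So $\pm u^2j(u)\ge M/(12L)$ at some point of $[U,U+3L]$.
\end{proof}

We now prove Theorem \ref{RHfalse}. Fix any $C>e^{10L}$, and suppose, as we may, that
$\eps<1/5$. If some zero has real part $\Theta$, take $\beta_0=\Theta$. Otherwise choose
$\beta_0$ with $\Theta-\beta_0<a\eps/2$. Note that $C$ does not depend on this choice.
Put
\[
U=\log p_N,\qquad Y=e^{(\beta_0-1)U}\le1,\qquad \ell=\kappa e^{-(\Theta-\beta_0)U/a},
\]
where $\kappa<\min(1,L)$ is a small positive constant. By \eqref{holder}, with an implied
constant independent of $\kappa$,
\begin{equation}\label{flat}
b(u+h)-b(u)\ll\kappa^aY\qquad(U\le u\le U+9L,\ 0\le h\le\ell).
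\end{equation}

Fix a sign. Three applications of Lemma \ref{jsign} give points $u_1<u_2<u_3$ in
$[U,U+9L]$ with
\[
\pm j(u_1)<0,\qquad \pm j(u_2)\gg Y/U^2,\qquad \pm j(u_3)<0.
\]
The maximum of $\pm j$ on $[u_1,u_3]$ is attained at an interior point $u_*$. Since
$j'(u)=-b(u)/u^2$, we have $b(u_*)=0$. For $u_*<u<u_*+\ell$, it follows from
\eqref{flat} and \eqref{approx}, and from $\beta_0>\sigma$, that
\[
B(e^u)\ll(\kappa^a+o(1))Y,\qquad
J(e^u)-j(u_*)\ll(\kappa^a+o(1))\frac Y{U^2}.
\]
As $Y\le1$, the first bound gives $q(B(e^u)/u)\ll(\kappa^{2a}+o(1))Y/U^2$. If $\kappa$
is small enough, Lemma \ref{identity} now yields
\begin{equation}\label{Fbig}
\pm F(e^u)\gg Y/U^2\qquad(u_*<u<u_*+\ell).
\end{equation}

Next, the mean value theorem applied to $j$ on $[u_1,u_2]$ gives a point $u'$ with
$\mp b(u')\gg Y$. Again by \eqref{flat} and \eqref{approx}, for small $\kappa$,
\begin{equation}\label{Bbig}
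\mp B(e^u)\gg Y\qquad(u'<u<u'+\ell).
\end{equation}

Apply Lemma \ref{runs}, with $10L$ in place of $L$, to the intervals in \eqref{Fbig} and
\eqref{Bbig}, for both signs. We obtain four runs in $[N,CN]$ of length $\gg\ell N$, and
so of length at least $N^{1-\eps}$ for large $N$. Two of them are rising and falling. On
the other two,
\[
\pm(\g_r-\eg)\gg Y/U^2=N^{\beta_0-1+o(1)},
\]
which gives \eqref{amplitude}. If $\beta_0=\Theta$, then $\ell=\kappa$ is constant and
$Y/U^2\asymp p_r^{\Theta-1}/\log^2p_r$. This proves (a).

If no zero has real part $\Theta$, then each term of the convergent series for $L$
eventually drops out as $\sigma$ increases to $\Theta$. Thus $L\to0$, and $C$ may be
taken arbitrarily close to $1$. For fixed $\delta>0$ and large $N$, a run of length
$\delta N$ in $[1,N]$ contains all the integers of some interval $[N',(1+\delta/3)N']$
with $N'\ge\delta N/3$. Both $\g_{r+1}-\g_r$ and $\g_r-\eg$ take both signs there. This
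proves (b), and completes the proofs of Theorems \ref{RHfalse} and \ref{main}.

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{criterion}]
We have $x/\log x<\pi(x)<1.26x/\log x$ for $x\ge17$ \cite{RS}. It follows that
$p_{2r}\ge\frac54p_r$ when $p_r\ge17$, and this is easily checked for smaller $r$. So (i)
implies (ii), by Theorem \ref{coarse}.

If (ii) holds, then $\g_r>\lim_{n\to\infty}\g_{2^nr}=\eg$ for all $r\ge1$. This gives
(iii).

Suppose finally that RH is false. Given $k$ and $\delta$, choose
$\eps<\min(\delta,1)/k$. For large $M$, Theorem \ref{RHfalse} with
$N=\lfloor M^k/C\rfloor$ gives a run in $[1,M^k]$ of length $\gg M^{k-k\eps}$ on which
$\g_r<\eg$. Consecutive $k$-th powers in this range differ by at most $kM^{k-1}$. So the
run contains $\gg M^{1-k\eps}$ of them, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pili}]
On RH, Theorem 13.2 of \cite{MV} gives
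\[
\pi(x)-\li(x)=\frac{\psi(x)-x+O(\sqrt x)}{\log x},
\]
and the integral in \eqref{Rpsi} is $O(x^{-1/2})$. Hence
\[
\frac{\log x}{\sqrt x}\big(\pi(x)-\li(x)\big)=E(\log x)+O(1).
\]
Take $K$ sufficiently large in the proof of Theorem \ref{onRH}(b), and use
\eqref{component} with the upper sign.

If RH is false, we use the notation of Section \ref{sec:false}. For
$x\le y\le x+x^{1-\eps}$,
\[
\big(\pi(y)-\li(y)\big)-\big(\pi(x)-\li(x)\big)
=\int_x^y\frac{t-1}{\log t}\,d\big(B(t)-B(x)\big)-\int_x^y\frac{dt}{t\log t}.
\]
By partial integration, \eqref{approx} and \eqref{holder}, the right side is
$O(x^{\Theta-a\eps}+x^\sigma\log^2x)$. On the other hand,
$\pi(x)-\li(x)=\Omega_+(x^{\Theta-\eps'})$ for every $\eps'>0$ (\cite{MV}, Theorem 15.2;
prime powers contribute only $O(\sqrt x)$). Choose $\eps'<\min(a\eps,\Theta-\sigma)$.
\end{proof}

\begin{remark}
Two natural statements remain unproved. The first is that there are rising runs of
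length $\gg N$ below $N$. If RH is false, Theorem \ref{RHfalse} shows that this holds
exactly when $\Theta$ is attained. On RH we fall short by a power of $\log N$.

The second is that $\g_{r+1}>\g_r$ for a positive proportion of all $r$. Theorems
\ref{onRH}(c) and \ref{RHfalse}(a) give positive lower density whenever $\Theta$ is
attained, but not otherwise. The remaining case appears to be hard. Ford, Konyagin and
Lamzouri \cite{FKL} describe very thin hypothetical sets of zeros, with $\Theta$ not
attained, which would force the set of $x$ with $\pi(x)>\li(x)$ to have density zero.
\end{remark}

\end{document}
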